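# Universal Communication over Arbitrarily Varying Channels without Common Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter and a receiver are connected by an unknown, arbitrary sequence of memoryless channels. Schemes that attain the rate of the time-averaged channel in this setting use a secret key. Over classical channels they must, because the channel sequence can imitate the transmitter. We determine exactly when the key is needed, for classical messages sent over any finite-dimensional quantum channel. The main result is an all-or-nothing law. An upper semicontinuous target rate is attainable for every sequence, with no key, feedback or prior entanglement, if and only if it is attainable on constant sequences and vanishes on every channel whose tensor powers destroy all entanglement among their outputs. Outside this class of channels the key is worth nothing, whatever constraint is placed on the jammer. For qubit inputs the exceptional channels are exactly the entanglement-breaking ones. For these inputs we also reduce the infinite hierarchy of symmetrizability conditions of Ahlswede, Bjelaković, Boche and Nötzel to a single-letter condition.

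## I. Introduction

This paper concerns what two terminals must share in advance in order to communicate over a channel that changes arbitrarily from symbol to symbol. The usual answer is a secret random key, also called common randomness. We ask when the key can be dropped, and at what cost in rate.

In the traditional model of the arbitrarily varying channel (AVC) [2], a jammer who knows the code picks each channel from a known set, possibly under a cost constraint. With a key, the capacity is governed by the worst permitted mixture of channels. Without a key, it is zero if the jammer can symmetrize the channel, that is, act as a second and indistinguishable transmitter [3]–[5]. Under a cost constraint it may also be positive but strictly smaller than the keyed capacity [5].

Lomnitz and Feder [1], continuing [6], [7], removed the known set. In their model the channel sequence is unrestricted and errors must be rare for every sequence. The rate reported by the receiver is measured against the time-averaged channel, and they attain the capacity of this average using a key and feedback. They observe that feedback can be spared when the average is known, and argue that the key cannot be spared. In their model the obstacle is forgery. A sequence of channels may ignore its input and produce what the receiver would have seen under another message.

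For quantum channels this argument has a gap: a memoryless sequence can forge any product state, but no entangled state. Little is known about how far this helps. AVCs with classical inputs and quantum outputs behave like classical ones [8]. For quantum inputs and no cost constraint, Ahlswede, Bjelaković, Boche and Nötzel [9] characterized zero keyless capacity by an infinite hierarchy of conditions, one for each block length. Boche and Nötzel [10] gave entanglement-breaking examples in which the key is needed. The method of [3], [9] sends the key in a short prefix. This fails under a cost constraint, and in the model of [1], because a short prefix can be destroyed without affecting the average. Entanglement has also been used for keyless detection of tampering [16], a problem in which the noise need not be corrected.

We show that the forgery of separable states is the only obstacle. If the averaged channel can leave any entanglement among any number of its outputs, then a vanishing fraction of the symbols replaces the key, and no rate is lost. If it cannot, then not even one bit can be delivered.

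Section II states the problem. Section III treats a synthetic problem in which the receiver only has to decide whether the transmitter is present (Theorem 1). Section IV gives the converse (Theorem 2), the main achievability result (Theorem 3), and the communication scheme. It also treats the traditional model, including a single-letter symmetrizability criterion for qubit inputs (Theorem 4). Section V proves the main result, and Section VI discusses related work and what remains open.

## II. Notation and problem statement

### A. Notation

Hilbert spaces are finite dimensional, and $|A|$ is the dimension of $A$. Logarithms are to base 2, and $H_2$ is the binary entropy.

A *channel* is a completely positive trace-preserving map from operators on $A$ to operators on $B$. Distances between channels are measured in the diamond norm. A *test* is an operator $0\le T\le I$, and it accepts a state $\rho$ with probability $\operatorname{tr}T\rho$. A state on $B^{\otimes k}$ is *separable* if it is a mixture of product states $\tau_1\otimes\cdots\otimes\tau_k$.

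The *replacer* $\mathrm{Rep}_\tau$ outputs $\tau$ whatever its input. A channel is *entanglement breaking* if
$$N(\rho)=\sum_i\operatorname{tr}(M_i\rho)\,\tau_i$$
for some operators $M_i\ge0$ and states $\tau_i$. Classical channels are the special case in which all $M_i$ and $\tau_i$ are diagonal. The *Choi state* of $N$ is obtained by sending half of a maximally entangled state through $N$.

### B. Problem setting

The $n$ transmitted symbols pass through $N_1\otimes\cdots\otimes N_n$, where the sequence $N_1^n$ is arbitrary and unknown. The time-averaged channel is
$$\overline N=\frac1n\sum_{i=1}^nN_i .$$

The message is an infinite bit string, of which the encoder reads finitely many bits. The encoder prepares a state on $A^{\otimes n}$. This state may be mixed, so private randomness is allowed. The receiver performs a measurement and announces a finite bit string, possibly empty. The *rate* is the length of this string divided by $n$. An *error* occurs if the string is not a prefix of the message.

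A system is *keyed* if both terminals may depend on a common random variable, independent of the message and of the channel sequence. Otherwise it is *keyless*. There is no feedback and no prior entanglement. The following definition is adapted from [1].

**Definition 1.** A function $R\ge0$ on the set of channels is *attainable* if, for every $\epsilon,\Delta>0$ and all large $n$, there is a system such that for every sequence $N_1^n$ and every message:

1. the probability of error is at most $\epsilon$;
2. the rate is at least $R(\overline N)-\Delta$ with probability at least $1-\epsilon$.

### C. Potential target rates

We cannot hope for more than is possible when the channel does not vary and a key is available.

**Definition 2.** A function $R\ge0$ is *feasible* if, for every $\gamma,r>0$ and all large $k$, there is a keyed code of length $k$ with the following property. For every channel $N$, when a uniformly random message is sent over $N^{\otimes k}$, its first $\lfloor k(R(N)-r)\rfloor$ bits are decoded correctly with probability at least $1-\gamma$.

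The decoder in this definition need not know how many of its bits are correct. Every attainable function is feasible.

The main example is a function equal to a constant $c$ on a compact set $\mathcal G$ and to zero elsewhere. The largest feasible $c$ is the keyed capacity of the compound channel $\mathcal G$, which we denote by $C(\mathcal G)$. For $\mathcal G=\{N\}$ this is the classical capacity of $N$. Layered codes, which deliver more bits over better channels, give other feasible functions. We use only the definition of $C(\mathcal G)$; see [22] for coding theorems.

## III. A synthetic "toy" problem

### A. Problem description

Suppose that there is no message. Either an agreed state passes through $k$ copies of some channel in a set $\mathcal G$, or the output is produced by an arbitrary sequence of replacers. The receiver has to decide which of the two happened.

A *probe* for $\mathcal G$, of length $k$ and error $\delta$, is a state $\omega$ on $A^{\otimes k}$ together with a test $T$ on $B^{\otimes k}$ such that
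$$\operatorname{tr}T\tau\le\delta\quad\text{for all separable }\tau,\qquad \operatorname{tr}T\,N^{\otimes k}(\omega)\ge1-\delta\quad\text{for all }N\in\mathcal G. \tag{1}$$

### B. Classification as an entanglement problem

**Definition 3.** A channel $N$ is *annihilating* if $N^{\otimes k}(\omega)$ is separable for every $k$ and every state $\omega$ on $A^{\otimes k}$.

These are the $\infty$-locally entanglement-annihilating channels of Moravčíková and Ziman [11]. They include all entanglement-breaking channels, and hence all classical channels.

**Theorem 1.** *Let $\mathcal G$ be a nonempty compact set of channels. If $\mathcal G$ contains an annihilating channel, then every probe has error at least $1/2$. Otherwise there are $c_1,c_2>0$ and, for every $k$, a probe $(\omega_k,T_k)$ with error $\delta_k=c_1e^{-c_2k}$.*

*Proof:* The first claim follows directly from (1).

For the second, fix $N\in\mathcal G$ and choose $k'$ and $\omega'$ such that $N^{\otimes k'}(\omega')$ is not separable. The separable states form a compact convex set. Hence there are a test $W$ and numbers $\alpha$ and $\eta>0$ such that $\operatorname{tr}W\tau\le\alpha$ for all separable $\tau$, while
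$$\operatorname{tr}W N^{\otimes k'}(\omega')>\alpha+2\eta .$$
The last inequality persists in a neighborhood of $N$. Cover $\mathcal G$ by finitely many such neighborhoods, with data $(k'_i,\omega'_i,W_i,\alpha_i,\eta_i)$ for $i=1,\dots,v$. Put $\eta=\min_i\eta_i$ and $s=\lfloor k/\sum_ik_i'\rfloor$.

Let $\omega_k$ consist of $s$ copies of each $\omega'_i$, padded with a fixed state. The receiver applies $W_i$ to each copy of $\omega'_i$. It accepts if, for some $i$, the fraction of copies that pass is at least $\alpha_i+\eta_i$.

The outcomes are independent both for a product state and for $N^{\otimes k}(\omega_k)$. By Hoeffding's inequality, a product state is accepted with probability at most $ve^{-2s\eta^2}$. By convexity the same holds for every separable state. For $N\in\mathcal G$, use an index $i$ whose neighborhood contains $N$. The probability of rejection is then at most $e^{-2s\eta^2}$. ∎

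### C. Which channels are annihilating

The next two lemmas are proved in Appendix A. A bipartite state is *distillable* if local operations and classical communication can turn many copies of it into an arbitrarily good approximation of a maximally entangled pair of qubits, with positive probability.

**Lemma 1.** *A channel whose Choi state is distillable is not annihilating.*

We need the second lemma for general convex sets. It is a form of results of Aubrun and Müller-Hermes [13] and of Plávala, Gühne and Quintino [14]. We include a proof for completeness.

**Lemma 2.** *Let $\mathcal K$ be a compact convex subset of a finite-dimensional real vector space $V$, contained in a hyperplane that misses the origin. Let $\mathcal K_k$ be the convex cone generated by the products $v_1\otimes\cdots\otimes v_k$ with $v_i\in\mathcal K$. Let $\Phi$ be a linear map from the Hermitian $2\times2$ matrices to $V$, such that $\Phi^{\otimes k}(\omega)\in\mathcal K_k$ for every $k$ and every $k$-qubit state $\omega$. Then*
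$$\Phi(X)=\sum_i\operatorname{tr}(M_iX)\,v_i \tag{2}$$
*for finitely many $M_i\ge0$ and $v_i\in\mathcal K$.*

Taking $\mathcal K$ to be the set of states on $B$ shows that **a channel with a qubit input is annihilating if and only if it is entanglement breaking.**

## IV. Arbitrary channel variation

### A. Target rate

We now return to the problem of Section II, beginning with the converse.

**Theorem 2.** *If $R$ is attainable by keyless systems, then $R(N)=0$ for every annihilating $N$.*

*Proof:* Suppose that $N$ is annihilating and $R(N)>0$. Take $\Delta=R(N)/2$ and $\epsilon<1/3$, and send a message beginning with 0 over $N^{\otimes n}$. With probability at least $1-2\epsilon$, the receiver announces a nonempty string beginning with 0.

The received state is separable, so some product state $\tau_1\otimes\cdots\otimes\tau_n$ causes this announcement with probability at least $1-2\epsilon$. Now send a message beginning with 1 over the sequence $N_i=\mathrm{Rep}_{\tau_i}$. The probability of error is at least $1-2\epsilon>\epsilon$, a contradiction. ∎

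The main result is that there is no other restriction.

**Theorem 3.** *An upper semicontinuous function $R\ge0$ is attainable by keyless systems if and only if it is feasible and vanishes on every annihilating channel.*

Applying the theorem to a function that is constant on $\mathcal G$ and zero elsewhere gives the following.

**Corollary 1.** *Let $\mathcal G$ be nonempty and compact. Consider keyless systems that rarely err on any sequence. The largest rate they can guarantee on all sequences with $\overline N\in\mathcal G$ is $C(\mathcal G)$ if $\mathcal G$ contains no annihilating channel, and is zero otherwise.*

**Example 1.** A jammer may overwrite a fraction $\Lambda$ of the transmitted qubits with states of its choice. The possible averages lie in
$$\mathcal G=\{(1-p)\,\mathrm{id}+p\,\mathrm{Rep}_\tau:\ 0\le p\le\Lambda,\ \tau\text{ a qubit state}\}.$$
The partial transpose of the Choi state has expectation $p/4-(1-p)/2$ in the singlet state. This is negative for $p<2/3$, so these channels are not entanglement breaking. For $p=2/3$ and $\tau=I/2$ the channel is entanglement breaking.

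Also, $C(\mathcal G)=1-H_2(\Lambda/2)$. Basis states masked by key bits give a binary symmetric channel with crossover probability at most $\Lambda/2$, which proves the lower bound. The capacity of the depolarizing channel [20] gives the upper bound.

The keyless rate is therefore $1-H_2(\Lambda/2)$ for $\Lambda<2/3$, and zero for $\Lambda\ge2/3$. With classical bits, a jammer with $\Lambda>1/2$ symmetrizes the channel by writing another codeword over a random half of the positions. With qubits, the transmitter loses nothing relative to a keyed system even when 60% of the received symbols come from the jammer.

### B. The traditional model

Let $\{N_s\}$ be a finite set of channels with costs $\ell_s$. The jammer chooses $s_1,\dots,s_n$ with average cost at most $\Lambda>\min_s\ell_s$. Let $C_{\rm det}(\Lambda)$ and $C_{\rm rand}(\Lambda)$ be the keyless and keyed fixed-rate capacities. Let $\mathcal G_\Lambda$ be the set of mixtures $\sum_sp_sN_s$ with $\sum_sp_s\ell_s\le\Lambda$.

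**Corollary 2.** *If $\mathcal G_\Lambda$ contains no annihilating channel, then*
$$C(\mathcal G_\Lambda)\le C_{\rm det}(\Lambda)\le C_{\rm rand}(\Lambda)\le\lim_{\Lambda'\uparrow\Lambda}C(\mathcal G_{\Lambda'}).$$
*All four are equal when there is no constraint, and for all but countably many such $\Lambda$.*

*Proof:* The first inequality is Corollary 1. For the last, let the jammer draw its states independently, with mean cost at most $\Lambda'<\Lambda$. It then meets the constraint with probability tending to one, uniformly in the state distribution. So a keyed code for the AVC is also a code for the compound channel $\mathcal G_{\Lambda'}$. Finally, the function $\Lambda\mapsto C(\mathcal G_\Lambda)$ is monotone, and it is constant for $\Lambda\ge\max_s\ell_s$. ∎

In the traditional model, an annihilating mixture need not force zero capacity, since the jammer may be unable to use replacers. For qubit inputs and no constraint, we can give the exact condition.

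**Theorem 4.** *Let $\{N_s\}$ be a finite set of channels with a qubit input and any output dimension, with no cost constraint. Then $C_{\rm det}=0$ if and only if there are operators $M_s\ge0$ with $\sum_sM_s=I$ such that*
$$\sum_s\operatorname{tr}(M_s\sigma)\,N_s(\rho)=\sum_s\operatorname{tr}(M_s\rho)\,N_s(\sigma)\qquad\text{for all qubit states }\rho,\sigma. \tag{3}$$

Condition (3) is a semidefinite feasibility problem. It says that the jammer can symmetrize the channel by measuring each symbol of a fake codeword and using the outcome as the channel state. It appears in [9] under the name qc-symmetrizability, as a sufficient condition for zero quantum capacity. The proof of Theorem 4 is in Appendix B.

### C. The communication scheme

Let $R$ be upper semicontinuous and feasible, and let it vanish on the annihilating channels. Fix $\epsilon,\Delta>0$ and put
$$R_{\max}=\max_NR(N),\qquad\mathcal G=\{N:R(N)\ge\Delta\}.$$
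The set $\mathcal G$ is compact and contains no annihilating channel. We may assume that it is nonempty, since otherwise the receiver can stay silent. Define
$$\epsilon_0=\frac{\epsilon}{30},\qquad r=\frac\Delta4,\qquad\theta=\frac{\Delta}{8R_{\max}},\qquad\gamma=\theta\epsilon_0,\qquad J=\Big\lfloor\frac{R_{\max}}r\Big\rfloor,$$
$$k=\lfloor n^{1/4}\rfloor,\qquad m=\lfloor n/k\rfloor-1,\qquad t=\lceil\theta m\rceil,\qquad q=2^{\lfloor kr\rfloor}.$$
Throughout, $n$ is large. In particular $m\le q$. We first describe a keyed system.

*Inner code.* Take the code of Definition 2, with length $k$ and parameters $\gamma,r$. Mask its message with a uniformly random string, included in its key, so that its guarantee holds for every message. We use its first $J\log q$ message bits as $J$ symbols of $GF(q)$. Over $N^{\otimes k}$ with $N\in\mathcal G$, the first
$$j(N)=\lfloor R(N)/r\rfloor-1$$
symbols are all correct with probability at least $1-\gamma$.

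*Outer code.* Cut the beginning of the message into $J$ consecutive *layers* $v_1,\dots,v_J$, each of $m-2t-1$ symbols. Append to $v_j$ a check symbol $h_j(v_j)$, where $h_j$ is a uniformly random function with values in $GF(q)$. Encode the result by a Reed–Solomon code of length $m$ and dimension $m-2t$, which corrects $t$ errors. The $b$-th symbols of the $J$ resulting words form the message of the $b$-th inner codeword.

*Placement.* A uniformly random permutation arranges the $n$ positions into ordered *blocks* $S_0,S_1,\dots,S_m$ of length $k$. Block $S_0$ carries the probe state $\omega_k$ of Theorem 1. Block $S_b$, for $b\ge1$, carries the $b$-th inner codeword. Each leftover position carries a fixed state and counts as a block of its own.

The *key* $\kappa$ consists of the permutation, the functions $h_j$, and independent keys for the $m$ inner codewords. Given the key and the message, the transmitted state is a tensor product over the blocks.

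*Measurements.* Each key defines two measurements, on disjoint sets of positions. The *probe test* applies $T_k$ to $S_0$. *Data decoding* decodes the inner words and then the layers. It announces the longest initial run of layers that decode and agree with their check symbols.

*The keyless system.* A list of keys $\kappa_1,\dots,\kappa_L$ is fixed and public. The transmitter privately chooses $l$ uniformly from $\{1,\dots,L\}$ and encodes with $\kappa_l$. The receiver applies the probe tests of $\kappa_1,\kappa_2,\dots$ in order. At the first acceptance it performs data decoding with that key. If all tests reject, it announces the empty string.

### D. Motivation for the scheme

The probe must occupy positions that the jammer cannot predict, so the receiver does not know these positions either. It has to search for them, and its tests act on the same systems that carry the data.

Two facts make the search possible. First, a wrong key selects positions that lie almost entirely in different blocks of the true key. The received state on such positions is a product state, whatever the channel sequence is. Second, a test that almost surely rejects causes almost no disturbance.

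## V. Proof of the main result

Necessity in Theorem 3 follows from Theorem 2 and Section II-C. We prove that the scheme above attains $R$.

### A. Preliminaries

The first lemma is the quantum union bound of Sen [18] and Gao [19]. The short argument follows [23].

**Lemma 3.** *Let $\psi$ be a vector and $\Pi_1,\dots,\Pi_s$ projectors. Put $\psi_s=\Pi_s\cdots\Pi_1\psi$ and $a=\sum_i\|(I-\Pi_i)\psi\|^2$. Then*
$$\|\psi\|^2-\|\psi_s\|^2\le4a,\qquad\|\psi-\psi_s\|^2\le a .$$

*Proof:* Normalize $\psi$ and put $\psi_0=\psi$. Let
$$p=1-\|\psi_s\|^2=\sum_i\|(I-\Pi_i)\psi_{i-1}\|^2 .$$
Telescoping and the Cauchy–Schwarz inequality give
$$1-\operatorname{Re}\langle\psi,\psi_s\rangle=\operatorname{Re}\sum_i\big\langle(I-\Pi_i)\psi,\,(I-\Pi_i)\psi_{i-1}\big\rangle\le\sqrt{ap}.$$
Hence $0\le\|\psi-\psi_s\|^2\le2\sqrt{ap}-p\le a$, and both claims follow. ∎

The next lemma also covers the case in which the true key is rejected and the search continues.

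**Lemma 4.** *Projectors $P_1,\dots,P_L$ are measured in order on a unit vector $\psi$, until one of them accepts. Fix $l$ and put*
$$\beta=\sum_{g<l}\|P_g\psi\|^2+\sum_{g>l}\|P_g(I-P_l)\psi\|^2 .$$
*Let $G\le P_l$ be a projector that is measured if the search stops at $l$. Let $E$ be the event that the search stops at $l$ and $G$ accepts. Then*
$$\Pr(E)\ge1-4\beta-4\|(I-G)\psi\|^2, \tag{4}$$
$$\Pr(E)+\Pr(\text{the search stops at some }g\ne l)\le8\beta+2\|G\psi\|^2. \tag{5}$$

*Proof:* Write $\beta=\beta_1+\beta_2$ for the two sums, and let $\phi=(I-P_{l-1})\cdots(I-P_1)\psi$. Then $\Pr(E)=\|G\phi\|^2$, so (4) follows from Lemma 3.

Lemma 3 also shows that the search stops before $l$ with probability at most $4\beta_1$, and that $\|\psi-\phi\|^2\le\beta_1$. Therefore
$$\Pr(E)\le2\|G\psi\|^2+2\beta_1 .$$

Define
$$\mathsf V\chi=\big(P_g(I-P_{g-1})\cdots(I-P_{l+1})\chi\big)_{g>l}.$$
This is a linear contraction, because $\|\mathsf V\chi\|^2=\|\chi\|^2-\|(I-P_L)\cdots(I-P_{l+1})\chi\|^2$. Lemma 3 gives $\|\mathsf V(I-P_l)\psi\|^2\le4\beta_2$. The probability of stopping after $l$ is thus
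$$\|\mathsf V(I-P_l)\phi\|^2\le8\beta_2+2\beta_1 .$$
Adding the three bounds gives (5). ∎

### B. Proof outline

1. With a known random key, errors are rare for every sequence, and enough layers are delivered whenever $\overline N\in\mathcal G$.
2. A wrong key is rejected with high probability. The bound depends only on how the two permutations overlap, and not on the channel sequence.
3. A list of $O(n\log n)$ keys preserves both properties, for all sequences and messages at once.
4. Lemma 4 transfers these properties to the keyless receiver.

### C. Error probability and attained rate with a key

Fix a channel sequence and a message, and suppose that both terminals use the key $\kappa$. Let $f_0(\kappa)$ be the probability that data decoding announces a string that is not a prefix of the message. For $1\le j\le J$, let $f_j(\kappa)$ be the probability that the probe test rejects or that data decoding announces fewer than $j$ layers.

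**Proposition 1.** *For every sequence and message, $\mathbb E f_0(\kappa)\le J/q$. If $\overline N\in\mathcal G$, then*
$$\mathbb E f_{j(\overline N)}(\kappa)\le\delta_k+\frac{k^2}n+\frac{\gamma+k^2/n}{\theta}=\epsilon_0+o(1).$$

*Proof:* The outputs of the Reed–Solomon decoders depend on the functions $h_j$ only through the transmitted symbols $h_j(v_j)$. If layer $j$ is decoded as $v'\ne v_j$, then $h_j(v')$ is uniform and independent of the decoded check symbol. The check is therefore passed with probability $1/q$. A union bound over the layers proves the first claim.

Each block sees $k$ channels sampled without replacement from $N_1,\dots,N_n$. Sampling with replacement would give $\overline N^{\otimes k}$ on average, and the two sampling laws differ in total variation by at most $k^2/n$. So the probe test rejects with probability at most $\delta_k+k^2/n$.

For the same reason, each inner word has an error among its first $j(\overline N)$ symbols with probability at most $\gamma+k^2/n$. By Markov's inequality, more than $t\ge\theta m$ inner words have such an error with probability at most $(\gamma+k^2/n)/\theta$. Otherwise the first $j(\overline N)$ layers are decoded correctly and pass their checks. ∎

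For $\overline N\in\mathcal G$, the rate carried by $j(\overline N)$ layers is
$$\frac{j(\overline N)\,(m-2t-1)\log q}{n}\ \ge\ \big(R(\overline N)-2r\big)(1-2\theta)-o(1)\ \ge\ R(\overline N)-\tfrac34\Delta-o(1). \tag{6}$$
Here and below, the $o(1)$ terms are uniform in the sequence and the message.

### D. Rejection of wrong keys

We implement the probe test of $\kappa_g$ by a projector $P_g$. It acts on the probe positions of $\kappa_g$ and on a separate ancilla qubit, prepared in $|0\rangle$. In the basis of this qubit,
$$P_g=\begin{pmatrix}T_k&\sqrt{T_k(I-T_k)}\\ \sqrt{T_k(I-T_k)}&I-T_k\end{pmatrix}.$$
Data decoding is likewise made projective, using further ancillas.

Fix a sequence, a message and the true index $l$. Let $\psi$ be a purification of the received state, together with all the ancillas.

For $g\ne l$, go through the $k$ probe positions of $\kappa_g$ in order. *Mark* a position if it is a probe position of $\kappa_l$, or if it lies in the same block of $\kappa_l$ as an earlier one. Let $u_{gl}$ be the number of marked positions.

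**Proposition 2.** *Both $\|P_g\psi\|^2$ and $\|P_g(I-P_l)\psi\|^2$ are at most $|B|^{2u_{gl}}\delta_k$. For two independent random keys, $\mathbb E\,|B|^{2u_{gl}}\le2$ when $n$ is large.*

*Proof:* Let $X$ and $Y$ be the marked and unmarked probe positions of $\kappa_g$. The positions in $Y$ lie in distinct blocks of $\kappa_l$. The transmitted state is a product over these blocks, and the channel is a product over positions. Hence the reduced state $\tau_Y$ of $\psi$ on $Y$ is a product state.

Let $\sigma_{XY}$ be the reduced operator of either $\psi$ or $(I-P_l)\psi$. In both cases $\sigma_Y\le\tau_Y$. In the second case this holds because $P_l$ does not act on $Y$, so the reduced operators of $P_l\psi$ and $(I-P_l)\psi$ on $Y$ sum to $\tau_Y$.

Put $d=|B|^{u_{gl}}$. Averaging $\sigma_{XY}$ under conjugation by the $d^2$ Weyl unitaries on $X$ gives $(I_X/d)\otimes\sigma_Y$. One of these unitaries is the identity, so
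$$\sigma_{XY}\le d^2\,\frac{I_X}{d}\otimes\tau_Y .$$
The state $(I_X/d)\otimes\tau_Y$ is a product over all $k$ positions. The ancilla of $P_g$ is in the state $|0\rangle$ in both vectors. Therefore (1) bounds the squared norm in question by
$$\operatorname{tr}T_k\sigma_{XY}\le d^2\delta_k .$$

For the second claim, fix $\kappa_l$ and reveal the probe positions of $\kappa_g$ one at a time. At each step, at most $k^2$ of the remaining positions would be marked, and at least $n-k$ positions remain. Hence
$$\mathbb E\,|B|^{2u_{gl}}\le\Big(1+\frac{|B|^2k^2}{n-k}\Big)^k .$$
This tends to 1, because $k^3/n\to0$. ∎

### E. Choice of the keys

**Proposition 3.** *For large $n$ there is a list of $L=O(n\log n)$ keys such that*
$$\overline\beta:=\frac1L\sum_l\sum_{g\ne l}|B|^{2u_{gl}}\delta_k\le\epsilon_0, \tag{7}$$
*and such that, for every sequence, every message and every $0\le j\le J$,*
$$\frac1L\sum_lf_j(\kappa_l)\le2\,\mathbb Ef_j(\kappa)+4\epsilon_0 . \tag{8}$$

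*Proof:* The channels lie in the unit ball of a real normed space of dimension $D=|A|^2|B|^2$. They therefore contain an $(\epsilon_0/n)$-net of size at most $(3n/\epsilon_0)^D$. Replacing each $N_i$ by a nearest net point changes every probability by at most $\epsilon_0$.

The encoder reads at most $nR_{\max}$ message bits. The number of triples (net sequence, message, $j$) is thus at most
$$H=(3n/\epsilon_0)^{Dn}\,2^{nR_{\max}}(J+1).$$
Draw $L=\lceil\epsilon_0^{-1}\ln(4H)\rceil$ keys independently.

A random variable $F\in[0,1]$ with mean $\mu$ satisfies $\mathbb Ee^F\le e^{2\mu}$. For a fixed triple, it follows that
$$\Pr\Big(\frac1L\sum_lf_j(\kappa_l)>2\,\mathbb Ef_j(\kappa)+\epsilon_0\Big)\le e^{-L\epsilon_0}\le\frac1{4H}.$$
With probability at least $3/4$, no triple violates this bound. Passing from net sequences to arbitrary sequences adds $3\epsilon_0$, which gives (8).

By Proposition 2, $\mathbb E\overline\beta\le2L\delta_k$. This tends to zero, since $\delta_k$ is exponentially small in $n^{1/4}$. By Markov's inequality, (7) holds with probability at least $1/2$ for large $n$. Some list therefore satisfies both conditions. ∎

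### F. Main argument of the proof

Fix the list of Proposition 3, and consider any sequence and message. For each value of $l$ we apply Lemma 4. By Proposition 2, the average of $\beta$ over $l$ is at most $\overline\beta$.

For the error probability, let $G$ be the projector for the event that the probe of $\kappa_l$ accepts and its data decoding errs. The two measurements act on disjoint systems, so $G\le P_l$ and $\|G\psi\|^2\le f_0(\kappa_l)$. We count every stop at a wrong key as an error. Then (5), (7), (8) and Proposition 1 give
$$\Pr(\text{error})\le8\epsilon_0+2\Big(\frac{2J}q+4\epsilon_0\Big)=16\epsilon_0+o(1).$$

For the rate, there is nothing to prove when $\overline N\notin\mathcal G$. When $\overline N\in\mathcal G$, let $G$ be the projector for the event that the probe of $\kappa_l$ accepts and at least $j(\overline N)$ layers are announced. Then $\|(I-G)\psi\|^2=f_{j(\overline N)}(\kappa_l)$. By (4), (7), (8) and Proposition 1, the receiver announces fewer layers with probability at most
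$$4\epsilon_0+4\,(2\epsilon_0+4\epsilon_0)+o(1)=28\epsilon_0+o(1).$$

Both probabilities are below $\epsilon=30\epsilon_0$ for large $n$. By (6), $j(\overline N)$ layers give a rate of at least $R(\overline N)-\Delta$. This proves Theorem 3. ∎

## VI. Discussion and comments

### A. A comparison with AVC capacity

For classical AVCs, a cost constraint can force the transmitter to use an input distribution that is expensive to symmetrize, at a loss in rate [5]. Corollary 2 shows that this trade-off disappears when no permitted mixture is annihilating. The data may then use any code, including one that is easy to symmetrize, because the $n^{1/4}$ probe symbols identify the transmitter.

Proposition 1, with the probe omitted, shows that every bounded feasible function is attainable with a key. Thus the annihilating channels account for the entire difference between keyed and keyless systems.

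### B. Relation to keyless authentication

Requirement 1 of Definition 1 is a form of authentication. Kosut and Kliewer [21] studied the classical version for a known set of states, where the obstacle is the jammer's ability to overwrite the output. Bergamaschi [16] constructed keyless quantum codes that detect tampering by qubit-wise channels. The idea that such channels cannot forge entanglement is therefore not new. Theorem 3 identifies the exact noise level at which this protection is lost, and shows that the full rate is available up to that level.

Several tools in the proof are also borrowed. Random permutations and the reduction to a short list of keys are Ahlswede's techniques [3], [9]. Control information hidden at unpredictable positions was used by Guruswami and Smith [17]. The new step is Proposition 2, which excludes wrong keys for all channel sequences through the product structure of the transmitted state.

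### C. The role of feedback

Feedback that the jammer cannot hear supplies a key. Classical feedback that it can hear does not overcome an entanglement-breaking channel $N(\rho)=\sum_i\operatorname{tr}(M_i\rho)\tau_i$.

Indeed, a jammer that reacts to the feedback can simulate a transmitter holding another message, together with the measurement $\{M_i\}$. It then applies $\mathrm{Rep}_{\tau_i}$ for the simulated outcome $i$. The receiver's view is the same as under $N^{\otimes n}$, and the proof of Theorem 2 applies. For qubit inputs, the boundary in Corollary 1 is therefore unchanged by public feedback.

### D. What remains open

Theorem 3 holds in all dimensions, but we have a single-letter test for its condition only for qubit inputs. To our knowledge, it is open whether every annihilating channel is entanglement breaking. A counterexample would yield a nontrivial tensor-stable positive map [12].

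Theorem 4 is likewise proved only for qubit inputs and without a cost constraint. We have also not combined the keyless scheme with the adaptation of the prior in [1], which uses feedback to enlarge the set of feasible targets.

## VII. Conclusion

We have characterized the target rates that can be attained without common randomness over an arbitrary sequence of memoryless channels. If the averaged channel annihilates entanglement, as every classical channel does, then the transmitter can be forged and no positive rate is attainable. Otherwise, arbitrary variation and the absence of a key together cost nothing relative to a constant channel with a key. For qubit inputs, both this condition and the traditional symmetrizability condition are single-letter.

## Appendix

### A. Proofs of Lemmas 1 and 2

*Proof of Lemma 1:* Let $\Omega$ be the Choi state of $N$, and let $\Psi$ be a maximally entangled state of two qubits. A distillation protocol has Kraus operators of product form, and its fidelity is an average over them. So there are $k$ and operators $X:A^{\otimes k}\to\mathbb C^2$ and $Y:B^{\otimes k}\to\mathbb C^2$ such that $(X\otimes Y)\Omega^{\otimes k}(X\otimes Y)^*$, after normalization, is as close to $\Psi$ as we wish.

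Up to a scalar, this operator is the Choi state of the qubit map
$$\Gamma(\rho)=Y\,N^{\otimes k}\big(X^T\rho\,\overline X\big)\,Y^* .$$
A positive multiple of $\Gamma$ is therefore arbitrarily close to the identity, and $(\Gamma\otimes\Gamma)(\Psi)$ is entangled for a sufficiently good approximation. This operator is obtained from an output of $N^{\otimes2k}$ by applying $Y$ to each half. That output cannot be separable. ∎

*Proof of Lemma 2:* The maps of the form (2) constitute a closed convex cone, because this cone is generated by a compact set in a hyperplane missing the origin. Suppose that $\Phi$ is outside it.

Every linear functional on maps has the form $\Phi'\mapsto\operatorname{Tr}(\Theta\Phi')$. Here $\Theta$ maps $V$ to the Hermitian $2\times2$ matrices, and $\operatorname{Tr}$ is the trace of a linear map. By separation we can choose $\Theta$ such that $\operatorname{Tr}(\Theta\Phi)<0$, while $\operatorname{tr}(M\Theta(v))\ge0$ for all $M\ge0$ and $v\in\mathcal K$. The second property says that $\Theta(v)\ge0$ on $\mathcal K$. Hence $\Gamma=\Theta\Phi$ has the following property:

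$(*)$ Every tensor power of the map sends states to nonnegative multiples of separable states.

Average over the Haar measure to obtain
$$\Gamma'(X)=\int U^*\,\Gamma(UXU^*)\,U\,dU .$$
This preserves the trace of the map. It also preserves $(*)$, because a tensor power of $\Gamma'$ is an average over independent local unitaries.

By symmetry, there are real $a,c$ with $\Gamma'(I)=aI$ and $\Gamma'(X)=-cX$ for traceless $X$. Positivity gives $|c|\le a$, and the trace condition gives $a-3c<0$. Thus $a>0$, and $\lambda=c/a$ lies in $(1/3,1]$.

Follow $\Gamma'/a$ by the positive map $X\mapsto(\operatorname{tr}X)I-X$. This preserves $(*)$, and the result is the depolarizing channel
$$X\mapsto\lambda X+(1-\lambda)(\operatorname{tr}X)\,I/2 .$$
This channel is therefore annihilating. However, its Choi state has fidelity $(1+3\lambda)/4>1/2$ with $\Psi$, and such a state is distillable [15]. This contradicts Lemma 1. ∎

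### B. Proof of Theorem 4

For a distribution $p$ on state sequences of length $k$, write $N_p$ for the corresponding mixture of the channels $N_{s_1}\otimes\cdots\otimes N_{s_k}$. We use the following theorem of [9], also restated in [10].

> For a finite set of channels, $C_{\rm det}=0$ if and only if, for every $k$ and every finite set of states on $A^{\otimes k}$, there are distributions $p(\sigma)$ such that $N_{p(\sigma)}(\rho)=N_{p(\rho)}(\sigma)$ for all $\rho,\sigma$ in the set.

If (3) holds, take $p(\sigma)$ to be the outcome distribution of the product measurement $\{M_{s_1}\otimes\cdots\otimes M_{s_k}\}$. The required symmetry follows by taking tensor powers of the bilinear identity (3). Hence $C_{\rm det}=0$.

Conversely, suppose that $C_{\rm det}=0$.

*Step 1: bilinear symmetrizers.* By compactness, the distributions $p(\sigma)$ can be chosen for all states on $A^{\otimes k}$ at once. The expression $\Xi(\rho,\sigma)=N_{p(\sigma)}(\rho)$ is symmetric and affine in $\rho$, so it extends to a symmetric bilinear map.

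Call a symmetric bilinear map $\Xi$ a *$k$-symmetrizer* if $\Xi(\cdot,\sigma)$ is of the form $N_p$ for every state $\sigma$. The $k$-symmetrizers form a nonempty compact convex set, invariant under permutations of the $k$ sites. In particular, a permutation-invariant one exists.

*Step 2: de Finetti's theorem.* Fix four qubit states $\rho_a$ that form a basis of the Hermitian matrices. Fix also a measurement $\{E_y\}$ on $B$ with $|B|^2$ linearly independent elements. Bilinear maps on $k$ sites correspond linearly and bijectively to arrays
$$16^{-k}\operatorname{tr}\big[E_{\mathbf y}\,\Xi(\rho_{\mathbf a},\rho_{\mathbf a'})\big],$$
where boldface indices denote tensor products. Tensor products of maps correspond to products of arrays.

The array of a $k$-symmetrizer is a probability distribution on $\mathcal Z^k$, where $\mathcal Z$ is the finite set of triples $z=(a,a',y)$. Its marginals are again arrays of symmetrizers. To see this, insert $\frac14\sum_a\rho_a$ at the omitted sites in both arguments, and trace out the corresponding outputs.

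A diagonal subsequence argument now gives an infinite exchangeable law whose marginals come from symmetrizers $\Xi_1,\Xi_2,\dots$. By de Finetti's theorem, there is a probability measure $\mu$ on the distributions $w$ on $\mathcal Z$ such that
$$\Xi_k=\int\Xi_w^{\otimes k}\,\mu(dw)\qquad\text{for all }k,$$
where $\Xi_w$ is the single-site bilinear map with array $w$.

*Step 3: each component satisfies Lemma 2.* Let $\mathcal K$ be the convex hull of $\{N_s\}$, and put $\Phi_w(\sigma)=\Xi_w(\cdot,\sigma)$. Fix a $k$-qubit state $\sigma$ and triples $z_i=(a_i,a_i',y_i)$ for $i=1,\dots,j$. Then
$$\Xi_{k+j}\big(\cdot\,,\ \sigma\otimes\rho_{a_1'}\otimes\cdots\otimes\rho_{a_j'}\big)\in\mathcal K_{k+j}.$$
To the last $j$ factors apply the functionals $N\mapsto\frac1{16}\operatorname{tr}E_{y_i}N(\rho_{a_i})$, which are nonnegative on $\mathcal K$. This gives
$$\int w(z_1)\cdots w(z_j)\,\Phi_w^{\otimes k}(\sigma)\,\mu(dw)\in\mathcal K_k .$$

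By Bernstein's theorem, nonnegative combinations of these monomials uniformly approximate every nonnegative continuous function of $w$. The cone $\mathcal K_k$ is closed. Choosing functions concentrated near a point of the support of $\mu$ shows that
$$\Phi_w^{\otimes k}(\sigma)\in\mathcal K_k$$
for every $w$ in the support, every $k$ and every $\sigma$.

*Step 4: conclusion.* By Lemma 2, each such $\Phi_w$ has the form (2). These maps form a closed convex cone, so the average of $\Phi_w$ under $\mu$ has this form as well. Expanding each $v_i\in\mathcal K$ as a mixture of the $N_s$ gives
$$\Xi_1(\rho,\sigma)=\sum_s\operatorname{tr}(M_s\sigma)\,N_s(\rho),\qquad M_s\ge0 .$$
Taking traces shows that $\sum_sM_s=I$. The symmetry of $\Xi_1$ is (3). ∎
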